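\documentclass[11pt]{article}
\usepackage{a4,parskip,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\begin{document}

\centerline{\bf\Large When does penalized least squares attain}
\centerline{\bf\Large the oracle rate for an additive component?}
\vskip .1in
\centerline{Claude. Autonomous unpublished manuscript}

{\bf Abstract} Van de Geer and Muro showed that penalized least squares estimates both components of an additive model at their oracle rates, provided that projections from the smoother component space onto the rougher one have bounded penalty. We replace this hypothesis by a fractional smoothness condition that is necessary and sufficient, design by design and for general semi-norms. If the entropy exponents are $2\alpha<2\beta<2$, the fraction of smoothness needed is $\theta=(\beta-\alpha)/(1+\alpha)$ instead of $\theta=1$. We then determine what other tuning parameters can achieve. For Gaussian noise and regular designs, the best worst-case rate for the smoother component is $n^{-1/(2+2\alpha)}+n^{-(1+\theta)/(4\beta)}$, for all $\beta>0$ and $0\le\theta\le1$, up to a logarithm at $\beta=1$. In particular, undersmoothing makes smoothness of the design unnecessary exactly when $2\beta\le1+\alpha$.

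\section{Introduction}

We observe i.i.d.\ triples $(X_i,Z_i,Y_i)$ with
$$Y_i=f^0(X_i)+g^0(Z_i)+\epsilon_i,\quad i=1,\dots,n.$$
The components lie in linear spaces $\F$ and $\G$, which carry semi-norms $I$ and $J$. Write $\ip uv_n:=u^Tv/n$ and $\|v\|_n^2:=\ip vv_n$. For $1\le q\le2$, let $(\hat f,\hat g)$ be any minimizer of
\begin{equation}\label{pls}
\|Y-f-g\|_n^2+\lambda^2I^2(f)+\mu^2J^q(g).
\end{equation}
Suppose that the unit balls of $\F$ and $\G$ have entropy of order $u^{-2\alpha}$ and $u^{-2\beta}$ at radius $u$, with $\alpha<\beta<1$. If the other component were known, the rates for $f^0$ and $g^0$ would be $n^{-1/(2+2\alpha)}$ and $n^{-1/(2+2\beta)}$. Van de Geer and Muro \cite[Theorem 3.1]{GM} proved that (\ref{pls}) attains both of these oracle rates at once. Their key hypothesis is that $f_{\rm P}=\EE(f(X_1)|Z_1=\cdot)$ satisfies
\begin{equation}\label{old}
J(f_{\rm P})\le\Gamma\|f\|,\quad f\in\F .
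\end{equation}
For a spline penalty of order $m$, this asks for $m$ derivatives of the conditional expectations.

One would like to drop (\ref{old}), if necessary after changing the tuning parameters. We determine how far this is possible. The smoothness of $f_{\rm P}$ is measured by an index $\theta\in[0,1]$, where $\theta=0$ is no assumption and $\theta=1$ is implied by (\ref{old}). There are two thresholds.
\begin{itemize}
\item A single fit attains both oracle rates when $1+\beta\le(1+\alpha)(1+\theta)$. For the usual tuning, this amount of smoothness is also necessary in every individual model. In the worst case, no other tuning does with less.
\item With Gaussian noise and a regular design, a suitable smaller $\mu$ gives the oracle rate for $\hat f$ when $2\beta\le(1+\alpha)(1+\theta)$. Beyond this threshold there are models in which all tuning parameters fail.
\end{itemize}
We also cover $\beta\ge1$, and we replace the $\chi^2$ incoherence condition of \cite{GM} by an angle condition.

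The bias that a penalty on one component causes in the other, and undersmoothing as a remedy, go back to Rice \cite{Rice} for partial splines. For least squares on linear sieves, Donald and Newey \cite{DN} and Wahl \cite{Wahl} bound the bias by a product of approximation errors. The angle condition is taken from \cite{Wahl}. Two-step estimators of an additive component are studied in \cite{HKM,GMW}. For a real-valued target, the debiased estimators of Hirshberg and Wager \cite{HW}, Gu et al.\ \cite{GYCF} and Gu \cite{Gu} need little or no smoothness of the design. These results rely on linear smoothers or on a separate correction step. Ours concern the estimator (\ref{pls}) itself, which is in general nonlinear. Accordingly, our lower bounds are bounds for this estimator and not minimax bounds.

\subsection{Organization of the paper}
Section \ref{conditions} lists the conditions. Section \ref{main} states the results and applies them to spline and total variation penalties. Section \ref{proofs} contains the proofs.

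\section{Conditions}\label{conditions}

Let $P$ be the law of $(X_1,Z_1)$, with marginals $P_1$ and $P_2$. The norm and inner product of $L_2(P)$ are $\|\cdot\|$ and $\ip\cdot\cdot$. We assume that $I(f^0)\le L$ and $J(g^0)\le L$ for some $L\ge1$. We take for granted that a minimizer of (\ref{pls}) exists and that the suprema below are measurable. Put
$$\F_1:=\{f\in\F:\|f\|\le1,\ I(f)\le1\},\qquad \G_1:=\{g\in\G:\|g\|\le1,\ J(g)\le1\}.$$
As in \cite{GM}, $\mathcal H_\infty$ is the entropy for the supremum norm, and $\mathcal H_n$ is the largest entropy for the maximum norm over $n$ points in the support of $Z_1$.

\begin{condition}\label{c1} For some $0<\alpha<1$, $\beta>0$ and $A_I,A_J\ge1$,
$$\mathcal H_\infty(u,\F_1)\le A_I^2u^{-2\alpha},\qquad \mathcal H_n(u,\G_1)\le A_J^2u^{-2\beta},\qquad u>0.$$
\end{condition}

\begin{condition}\label{c2} The functions in $\F_1$ and $\G_1$ are bounded by a constant $B\ge1$.
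\end{condition}

\begin{condition}\label{c3} The error $\epsilon_1$ is centered and independent of $(X_1,Z_1)$, and $\EE\exp[\epsilon_1^2/K_\epsilon^2]\le2$.
\end{condition}

\begin{condition}\label{c4} For some $\gamma<1$, $|\ip fg|\le\gamma\|f\|\|g\|$ for all $f\in\F$ and $g\in\G$.
\end{condition}

These four conditions follow from Conditions 2.1--2.4 of \cite{GM}, with $\F$ centered as in the proofs there.

From now on $f_{\rm P}$ is the projection of $f$ on the $L_2(P)$-closure $\bar\G$ of $\G$, and $f_{\rm A}:=f-f_{\rm P}$. The projection equals the conditional expectation whenever the latter lies in $\bar\G$, as it does in \cite{GM}. Condition \ref{c4} gives
\begin{equation}\label{angle}
\|f+g\|^2\ge(1-\gamma)(\|f\|^2+\|g\|^2),\qquad \|f_{\rm A}\|^2\ge(1-\gamma^2)\|f\|^2 .
\end{equation}
We measure the smoothness of $f_{\rm P}$ by Peetre's $K$-functional
$$K(t,w):=\inf_{g\in\G}\{\|w-g\|+tJ(g)\}.$$

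\begin{condition}[index $\theta$]\label{c5} For some $\Gamma\ge1$, all $f\in\F$ and all $0<t\le1$,
$$K(t,f_{\rm P})\le\Gamma t^\theta\bigl(\|f\|+t^{1+\theta}I(f)\bigr).$$
\end{condition}

This always holds with $\theta=0$, and (\ref{old}) implies it for every $\theta\in[0,1]$. The last condition is needed only for undersmoothing.

\begin{condition}\label{c6}
(i) $P\le B\,(P_1\times P_2)$, and $\EE(f(X_1)|Z_1=\cdot)\in\bar\G$ for $f\in\F$.\\
(ii) If $\theta>0$, then $\|f\|_\infty\le B\|f\|^{1-\alpha}(\|f\|+I(f))^\alpha$ for $f\in\F$.
\end{condition}

Part (i) holds if the density ratio is bounded and $\G$ is dense in $L_2(P_2)$. Part (ii) is the usual interpolation inequality for Sobolev spaces.

\section{Main results}\label{main}

Define
$$\tau_I(f):=\|f\|+\lambda I(f),\qquad\tau_J(g):=\|g\|+\mu J(g),$$
and let $\B_I\subset\F$ and $\B_J\subset\G$ be their unit balls. Put $\lambda_n:=(A_I/\sqrt n)^{1/(1+\alpha)}$ and
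$$\rho_n:=\begin{cases}A_J/\sqrt n,&\beta<1,\\ A_J\log(en)/\sqrt n,&\beta=1,\\ (A_J/\sqrt n)^{1/\beta},&\beta>1,\end{cases}
\qquad
\mu_n:=\begin{cases}\rho_n^{1/(1+\beta)},&\beta<1,\\ \rho_n^{1/2},&\beta\ge1.\end{cases}$$
For $\beta\ge1$, $\mu_n$ is the least squares rate of Birg\'e and Massart \cite{BM}. The first theorem assumes no smoothness of the design.

\begin{theorem}\label{t1}
Assume Conditions \ref{c1}--\ref{c4}. There are constants $c_1$ and $C$, depending only on $\alpha,\beta,\gamma,B,K_\epsilon,L$, with the following property. Let $c_1\lambda_n\le\lambda\le\mu\le1$ and $\mu\ge c_1\mu_n$, and put
$$\kappa:=\sup_{f\in\B_I}K(\mu,f_{\rm P}).$$
Then, with probability at least $1-C\exp[-n\lambda^2/C]$,
$$\tau_I(\hat f-f^0)\le C(\lambda+\rho_n+\mu\kappa),\qquad \tau_J(\hat g-g^0)\le C\mu .$$
\end{theorem}

Under (\ref{old}), with $\beta<1$ and $\mu\asymp\mu_n$, we have $\mu\kappa\le\Gamma\mu^2=O(\rho_n)$. This recovers the theorem of \cite{GM}, whose proof also uses $\rho_n=O(\lambda)$ (see Lemma 5.7 there). That relation is automatic if $\beta\le1$ and $A_J$ grows at most logarithmically.

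The next theorem is the converse, and it holds in every model.

\begin{theorem}\label{t2}
Fix $P,\F,\G,I,J,q,f^0$ and the noise law, and assume Conditions \ref{c1}--\ref{c4}, where only $A_I$ and $A_J$ may depend on $n$. Let $\lambda=\lambda(n)$ and $\mu=\mu(n)$ be as in Theorem \ref{t1}, with $\mu\to0$, $\mu(n+1)/\mu(n)\to1$ and $\rho_n=O(\lambda)$. Consider the statement
\begin{equation}\label{oracle}
\tau_I(\hat f-f^0)=O_\PP(\lambda)\quad\text{uniformly over }J(g^0)\le1 .
\end{equation}
Let $0<\theta\le1$. If $\mu^{1+\theta}=O(\lambda)$, then Condition \ref{c5} implies (\ref{oracle}). If $\lambda=O(\mu^{1+\theta})$, then (\ref{oracle}) implies Condition \ref{c5}.

In particular, for fixed $A_I,A_J$, $\alpha<\beta<1$, $\lambda\asymp\lambda_n$ and $\mu\asymp\mu_n$, the oracle property (\ref{oracle}) holds if and only if Condition \ref{c5} holds with
$$\theta=\theta^*:=\frac{\beta-\alpha}{1+\alpha}.$$
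\end{theorem}

This is reminiscent of the converse theorems for linear Tikhonov regularization \cite{Neu}, but here $J$ need not be quadratic.

We turn to smaller $\mu$, for $\beta<1$. It is convenient to index $\mu$ by the error $\delta\ge\mu_n$ that we accept in $\hat g$. Put
\begin{equation}\label{tuning}
M:=\delta\Bigl(\frac{\sqrt n\,\delta}{A_J}\Bigr)^{1/\beta}\ge1,\qquad \mu^2:=\frac{\delta^2}{M^q},\qquad \nu_\delta^2:=\frac{\delta^2}{M}.
\end{equation}
As $\delta$ increases from $\mu_n$ to a constant, $\nu_\delta$ decreases from $\mu_n$ to order $(A_J^2/n)^{1/(4\beta)}$.

\begin{theorem}\label{t3}
Assume Conditions \ref{c1}--\ref{c6} with $\beta<1$ and $0\le\theta\le1$, and let $\epsilon_1\sim N(0,\sigma^2)$, $\sigma>0$. There are positive constants $c_2,\delta_0,C$, depending only on $\alpha,\beta,\gamma,B,\Gamma,\sigma,L$, with the following property. Let $\mu_n\le\delta\le\delta_0$, let $\mu$ be given by (\ref{tuning}), and let $\max\{c_2\lambda_n,\nu_\delta^{1+\theta}\}\le\lambda\le\delta$. Then
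$$\tau_I(\hat f-f^0)\le C\lambda,\qquad\|\hat g-g^0\|_n\le C\delta$$
with probability at least $1-C\exp[-n\lambda^2/C]-C\exp[-1/\lambda]$.
\end{theorem}

This trade-off between the two components cannot be improved. Call a sequence of models {\it admissible} if it satisfies Conditions \ref{c1}--\ref{c6} for given $\alpha,\beta,\theta$, with all constants (including $L$) independent of $n$.

\begin{theorem}\label{t4}
Let $0<\alpha<1$, $\beta>0$ and $0\le\theta\le1$. In each case below there are an admissible sequence and a constant $c>0$ such that the assertion holds with probability tending to one.

(a) Let $2\beta>1+\theta$. With $N(0,1)$ noise, simultaneously for all $\lambda,\mu>0$ and $q\in[1,2]$,
$$\|\hat f-f^0\|\ge c\,n^{-(1+\theta)/(4\beta)}.$$

(b) Let $\beta<1$, $n^{-1/(2+2\beta)}\le\delta\le1/\log n$ and $\nu_\delta^{1+\theta}\ge n^{-1/2}\log n$, where $\nu_\delta$ is computed with $A_J=1$. With $N(0,1)$ noise, simultaneously for all $\lambda,\mu>0$ and $q\in[1,2]$,
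$$\|\hat f-f^0\|\ge c\,\nu_\delta^{1+\theta}\quad\text{or}\quad\min\{\|\hat g-g^0\|,\|\hat g-g^0\|_n\}\ge c\,\delta .$$

(c) Let $\beta<1$, $\theta=0$, $q=1$ and $\mu^2=c_3n^{-1/(2\beta)}$ with any fixed $c_3>0$. Let the noise be bounded and centered, with a density and with $\EE\epsilon_1^3\ne0$. Then $\|\hat f-f^0\|\ge c$ for all $\lambda$. The constants in the conditions do not depend on $c_3$.
\end{theorem}

Parts (a) and (b) cover data-dependent tuning. Part (c) shows that Theorem \ref{t3} becomes false if ``Gaussian'' is replaced by ``sub-Gaussian''. We do not determine the best rate that undersmoothing can give with skewed noise. Note also that the models in Theorem \ref{t4} vary with $n$, unlike those in Theorem \ref{t2}.

\begin{corollary}
Consider the worst case over admissible sequences with $N(0,1)$ noise.

(i) For $\alpha<\beta<1$, some tuning gives both oracle rates if and only if $1+\beta\le(1+\alpha)(1+\theta)$.

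(ii) For $\beta\ne1$, the best rate for $\|\hat f-f^0\|$ over all tunings is
$$n^{-1/(2+2\alpha)}+n^{-(1+\theta)/(4\beta)}.$$
This is the oracle rate if and only if $2\beta\le(1+\alpha)(1+\theta)$. For $\beta=1$, the upper bound has an extra factor $(\log n)^{(1+\theta)/2}$ in the second term.
\end{corollary}

\begin{proof}
For (i), use Theorem \ref{t1}, and Theorem \ref{t4}(b) with $\delta=n^{-1/(2+2\beta)}\log n$. The upper bound in (ii) follows from Theorem \ref{t3} with $\delta=\delta_0$ if $\beta<1$. If $\beta\ge1$, it follows from Theorem \ref{t1} with $\mu=c_1\mu_n$ and $\lambda=\max\{c_1\lambda_n,\mu^{1+\theta}\}$. The first term of the lower bound is the minimax rate for a periodic Sobolev class of smoothness $1/(2\alpha)$ with $g^0$ known \cite{Tsy}. If the second term dominates, then $2\beta>1+\theta$ and Theorem \ref{t4}(a) applies.
\end{proof}

\begin{example}
Let $X_1$ and $Z_1$ be uniform on $[0,1]$ and let $\F$ be centered. Take $I^2(f)=\int|f^{(k)}|^2$ and $J^2(g)=\int|g^{(m)}|^2$ with $1\le m<k$. Then $K(t,w)$ is equivalent to the $m$-th $L_2$-modulus of smoothness of $w$ at $t^{1/m}$ \cite[Chapter 6]{DL}. With the usual tuning, the number of derivatives that $f_{\rm P}$ needs is therefore
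$$s:=m\theta^*=\frac{k-m}{2k+1}<\frac12$$
instead of $m$. For instance, let the joint density be $1+\phi(x)w(z)$, with $0\ne\phi\in\F$, $\int w=0$ and $\|\phi\|_\infty\|w\|_\infty<1$. Then $f_{\rm P}=\ip f\phi w$, and (\ref{oracle}) holds if and only if $w$ is in the Besov space $B^s_{2,\infty}$. Step functions qualify, while some continuous functions do not. With Gaussian noise, Theorem \ref{t3} restores the rate $n^{-k/(2k+1)}$ for every such $w$.
\end{example}

\begin{example}
Keep $I$ and the marginals, with $k\ge2$. Let $J$ be total variation and $q=1$, so that $\beta=1/2$ and $A_J\asymp\sqrt{\log n}$. For the usual tuning, an index above $(k-1)/(2k+1)$ suffices, and the index $(k-1)/(2k+1)$ is necessary. Since $\mu=\nu_\delta$ when $q=1$, Theorem \ref{t3} allows $\mu=\lambda=c_2\lambda_n$. With Gaussian noise, this choice gives the rate $n^{-k/(2k+1)}$ for every bounded joint density that satisfies Condition \ref{c4}.
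\end{example}

\section{Proofs}\label{proofs}

Subsections \ref{s1}--\ref{s5} prove Theorem \ref{t1}. As in \cite{GM}, we first obtain a global bound by convexity and then sharpen it for $\hat f$. The new step is to test the optimality conditions against approximations of $f_{\rm P}$ that inherit the small entropy of $\F$. Subsections \ref{s6}--\ref{s8} prove the other three theorems.

\subsection{Preliminaries}\label{s1}

Put $\eta:=1/c_1$, a small constant to be chosen, and $x:=\eta^2n\lambda^2\in[1,n]$. The constants $C$, $C_0$ and those hidden in $\lesssim$ depend on the parameters listed in the theorem being proved, but not on $\eta$ unless we say otherwise. ``With high probability'' means with probability at least $1-Ce^{-x}$. Since $\B_I\subset\F_1/\lambda$ and $\lambda_n\le\eta\lambda$,
\begin{equation}\label{entB}
\mathcal H_\infty(u,\B_I)\lesssim\eta^2n\lambda^2u^{-2\alpha}.
\end{equation}

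Write $\Delta:=\hat f-f^0$, $D:=\hat g-g^0$ and $r:=Y-\hat f-\hat g$. Taking directional derivatives in (\ref{pls}) gives, for all $f\in\F$ and $g\in\G$ (with $0^0:=1$),
\begin{align}
|\ip rf_n|&\le\lambda^2I(\hat f)I(f),&\ip r{\hat f}_n&=\lambda^2I^2(\hat f),\label{kf}\\
|\ip rg_n|&\le\tfrac q2\mu^2J^{q-1}(\hat g)J(g),&\ip r{\hat g}_n&=\tfrac q2\mu^2J^q(\hat g).\label{kg}
\end{align}
Let $P_n$ be the empirical measure. For any function $v$,
\begin{equation}\label{score}
\ip rv_n=\Z(v)-\ip{\Delta+D}v,\qquad \Z(v):=\ip\epsilon v_n-(P_n-P)(\Delta+D)v .
\end{equation}
Define the events
$$\T_F:=\Bigl\{\sup_{\B_I}|(P_n-P)f^2|\le C_0\eta\Bigr\},\qquad\T_G:=\Bigl\{\sup_{\B_J}|(P_n-P)g^2|\le C_0\eta\Bigr\}.$$
Let $\T$ be the subset of $\T_F\cap\T_G$ on which, for all $f\in\B_I$ and $g\in\B_J$,
$$|(P_n-P)fg|\le C_0\eta,\qquad|\ip\epsilon f_n|\le C_0\eta\lambda,\qquad|\ip\epsilon g_n|\le C_0\eta\mu .$$
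We take $C_0\eta\le1/4$, so that $\|f\|_n\le2\tau_I(f)$ on $\T_F$ and $\|g\|_n\le2\tau_J(g)$ on $\T_G$. By polarization, $|(P_n-P)ff'|\le2C_0\eta$ on $\T_F$ for $f,f'\in\B_I$.

\subsection{A bound for both components}

\begin{lemma}\label{global}
For small $\eta$, we have $\tau_I(\Delta)+\tau_J(D)\lesssim\mu$ on $\T$.
\end{lemma}

\begin{proof}
Suppose the left side exceeds $R\mu$, where $R\ge1$. Choose $t\in(0,1)$ such that $(f,g):=t(\Delta,D)$ has $\tau_I(f)+\tau_J(g)=R\mu$. By convexity, (\ref{pls}) is no larger at $(f^0+f,g^0+g)$ than at $(f^0,g^0)$. So on $\T$,
$$\|f+g\|^2+\lambda^2I^2(f^0+f)+\mu^2J^q(g^0+g)\le2L^2\mu^2+C\eta R^2\mu^2 .$$
We have $I^2(f^0+f)\ge I^2(f)/2-L^2$. Since $J(g)\le R$, we also have
$$J^q(g^0+g)\ge J(g)-L-1\ge J^2(g)/R-L-1.$$
With (\ref{angle}) this gives $R\lesssim1+\eta R^2$, which is false if $R$ is a large constant and $\eta\le R^{-2}$.
\end{proof}

For a class $V$ put
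$$U(V):=\sup_{v\in V}|\ip\epsilon v_n|+\sup_{v\in V,\,g\in\G_1}|(P_n-P)gv| .$$
By Lemma \ref{global}, $D\in C\G_1$ on $\T$. Hence, if $V\subset7\B_I$ or $V\subset7\B_J$, then on $\T$
\begin{equation}\label{Zbound}
\sup_{v\in V}|\Z(v)|\lesssim U(V)+\eta\tau_I(\Delta).
\end{equation}

\subsection{A sharper bound for the smoother component}

Let $\kappa':=\max\{\kappa,\lambda/\mu\}\le1$. By (\ref{entB}), $\B_I$ has a $\lambda/\mu$-net $\mathcal N\subset\B_I$ for the supremum norm with $\log|\mathcal N|\lesssim n\mu^2$. Let $\Pi$ be the metric projection in $L_2(P)$ onto the closure of the convex set $\{g\in\G:\mu J(g)\le2\kappa'\}$. For $f\in\mathcal N$ we have $\|f_{\rm P}-\Pi f_{\rm P}\|\le2\kappa'$. Choose $h_f\in\G$ with $\mu J(h_f)\le2\kappa'$ and $\|h_f-\Pi f_{\rm P}\|\le\kappa'$. As $\Pi$ is 1-Lipschitz and $\Pi0=0$,
\begin{equation}\label{hf}
\|f_{\rm P}-h_f\|\le3\kappa',\qquad\tau_J(h_f)\le4,\qquad\tau_J(h_f-h_{f'})\le\|f-f'\|+6\kappa'.
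\end{equation}
The class $H:=\{h_f:f\in\mathcal N\}$ is not random.

\begin{lemma}\label{tight}
For small $\eta$, we have $\tau_I(\Delta)\lesssim\mu\kappa'+U(\B_I)+U(H)$ on $\T$.
\end{lemma}

\begin{proof}
Assume $R:=\tau_I(\Delta)>0$ and put $f:=\Delta/R$. Let $h\in H$ be the function attached to the net point nearest to $f$, so that $\|f_{\rm P}-h\|\le4\kappa'$. Since $\ip{\Delta+D}{f_{\rm A}}=R\|f_{\rm A}\|^2$, (\ref{score}) gives
$$R\|f_{\rm A}\|^2+\ip rf_n=\ip rh_n-\ip{\Delta+D}{f_{\rm P}-h}+\Z(f)-\Z(h).$$
By (\ref{kg}) and Lemma \ref{global}, the first two terms on the right are $\lesssim\mu\kappa'$. By (\ref{kf}),
$$R\ip rf_n\ge\lambda^2I(\hat f)(I(\hat f)-L)\ge\lambda^2(I^2(\Delta)/4-L^2).$$
Multiplying the identity by $R$ and using (\ref{angle}) and (\ref{Zbound}), we find
$$R^2\lesssim\lambda^2+R\bigl(\mu\kappa'+U(\B_I)+U(H)\bigr)+\eta R^2.$$
The claim follows because $\lambda\le\mu\kappa'$.
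\end{proof}

\subsection{Empirical process bounds}

Let $N$ denote covering numbers and put
$$\J(V):=\inf_{a>0}\Bigl\{a+n^{-1/2}\int_a^\infty\sqrt{\log N(u,V,\|\cdot\|_n)}\,du\Bigr\}.$$
Define $\J_\infty(V)$ in the same way with the maximum norm over the sample. Let $\xi$ be the noise vector or a Rademacher vector. Dudley's inequality \cite[Section 8.1]{Ver} states that, given the design, with high probability
\begin{equation}\label{dud}
\sup_{v\in V}|\ip\xi v_n|\lesssim\J(V)+\sqrt{x/n}\,\sup_{v\in V}\|v\|_n .
\end{equation}
(The chain stops at level $a$, and the remainder is at most $a\|\xi\|_n$.) If $0\in V$, the expected supremum is $\lesssim\J(V)$. Note that $\sqrt{x/n}=\eta\lambda$.

Integrating Condition \ref{c1} gives
\begin{equation}\label{J1}
\J_\infty(\G_1)\lesssim\rho_n,\qquad\J_\infty(\B_J)\lesssim\rho_n/\mu\le\eta,\qquad\J_\infty(\B_I)\lesssim A_I/(\sqrt n\lambda)\le\eta .
\end{equation}
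On $\T_F\cap\T_G$ we also have
\begin{equation}\label{J2}
\J(\B_I)\lesssim\eta\lambda,\qquad\J(\B_J)\lesssim\eta\mu .
\end{equation}
Indeed, the integrals end at $u=4$, which gives the first bound, and the second if $\beta<1$. If $\beta\ge1$, use $\rho_n/\mu\le\eta^2\mu$.

\begin{lemma}\label{emp}
For a suitable $C_0$, the event $\T$ has high probability. Let $V$ be a non-random subset of $7\B_I$ or $7\B_J$, and let $\omega$ be a number with $\J(V)\le\omega$ on $\T_F\cap\T_G$. Then $U(V)\lesssim\omega+\lambda+\rho_n$ with high probability.
\end{lemma}

\begin{proof}
Let $W:=\sup_{\B_I}|(P_n-P)f^2|$. On $\B_I$,
$$\|f^2-f'^2\|_n\le2\sqrt{1+W}\max_i|(f-f')(X_i)|.$$
Symmetrization and (\ref{J1}) give $\EE W\lesssim\eta\sqrt{1+\EE W}$, so $\EE W\lesssim\eta$. Both $\|f^2\|_\infty$ and $Pf^4$ are at most $B^2/\lambda^2$. By Bousquet's inequality \cite[Theorem 12.5]{BLM}, with high probability
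$$W\lesssim\EE W+\sqrt{x/(n\lambda^2)}+x/(n\lambda^2)\lesssim\eta.$$
The same argument applies to $\B_J$, since $\mu\ge\lambda$. So $\T_F\cap\T_G$ has high probability.

Now let $V'$ be a class bounded by $b$, with $\J_\infty(V')\le\omega'$ for every sample. Covering the two factors separately shows that, on $\T_F\cap\T_G$, the class of products $vv'$ has $\J\lesssim\omega'+b\omega$. The variances of these products are $\lesssim b^2$. Symmetrization for probabilities \cite[Lemma 2.3.7]{VW} and (\ref{dud}) give, with high probability,
$$\sup_{v\in V,\,v'\in V'}|(P_n-P)vv'|\lesssim\omega'+b(\omega+\eta\lambda).$$
The choice $V=\B_I$, $V'=\B_J$, $b=B/\mu$ gives the product bound in $\T$. The choice $V'=\G_1$, $b=B$ bounds the second term of $U(V)$. The noise terms are bounded by (\ref{dud}) and (\ref{J2}).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s5}

On $\T_G$, (\ref{hf}) gives $\|h_f-h_{f'}\|_n\le2\|f-f'\|+12\kappa'$. For $u\ge24\kappa'$, the entropy of $H$ at radius $u$ is therefore $\lesssim n\lambda^2u^{-2\alpha}$, by (\ref{entB}). For smaller $u$ it is at most $\log|\mathcal N|\lesssim n\mu^2$. As $H$ has bounded diameter, $\J(H)\lesssim\lambda+\mu\kappa'$. Lemmas \ref{global}--\ref{emp} and the inequality $\mu\kappa'\le\lambda+\mu\kappa$ prove the theorem. \qed

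On $\T$ we also have $|\Z(D)|\lesssim\eta\mu^2$, by Lemma \ref{global}. We fix $\eta$ so small that in addition
\begin{equation}\label{ZD}
|\Z(D)|\le\mu^2/64\quad\text{on }\T .
\end{equation}

\subsection{Proof of Theorem \ref{t2}}\label{s6}

If $\mu^{1+\theta}=O(\lambda)$, then Condition \ref{c5} gives $\mu\kappa=O(\lambda)$, and Theorem \ref{t1} gives (\ref{oracle}).

Conversely, assume (\ref{oracle}) and $\lambda=O(\mu^{1+\theta})$. Constants may now depend on the model and on the tuning sequences. Fix $t_0$ and $f\in\F$ with $\|f\|+t_0^{1+\theta}I(f)\le1$, and put $w:=f_{\rm P}$. We must show that $K(t_0,w)\lesssim t_0^\theta$, uniformly in $t_0$ and $f$. Since $K(t_0,w)\le1$, we may assume that $t_0$ is below any fixed constant.

Let $\bar J$ be the Minkowski functional of the $L_2(P)$-closure of $\{g\in\G:J(g)\le1\}$. It is convex and lower semicontinuous. Let $h_t$ attain
$$Q(t):=\min_h\{\|w-h\|^2+t^2\bar J^2(h)\},$$
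and put $M_t:=\bar J(h_t)$ and $s_t:=t^2M_t$. Then $\|w-h_t\|\le1$, $tM_t\le1$, and by optimality
\begin{equation}\label{normal}
\ip{w-h_t}g\le s_tJ(g)\quad(g\in\G),\qquad\ip{w-h_t}{h_t}=s_tM_t .
\end{equation}

We claim that $s_t\lesssim t^{1+\theta}$ for all $t\le t_0$. This suffices. Indeed, it gives
$$Q(t)\le Q(t/2)+t^2M_{t/2}^2\le Q(t/2)+Ct^{2\theta}.$$
Since $w\in\bar\G$, we have $Q(t)\to0$ as $t\to0$. Summing over $t=2^{-j}t_0$ yields $K^2(t_0,w)\le2Q(t_0)\lesssim t_0^{2\theta}$.

To prove the claim, assume $M_t>0$. Choose $n$ with $2t\le\mu(n)\le4t$. This $n$ exists and is large when $t_0$ is small. Then $\lambda\lesssim t^{1+\theta}$ and $\tau_I(f)\lesssim1$. As the true second component take $g^0\in\G$ with
$$J(g^0)\le1,\qquad\|g^0-h_t/M_t\|\le\lambda/(1+M_t).$$
Then $h^0:=M_tg^0$ satisfies $\|h^0-h_t\|\le\lambda$ and $\tau_J(h^0)\le7$. Combine (\ref{oracle}), Lemma \ref{emp} for singletons, and (\ref{Zbound}). With positive probability, $\T$ holds and
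$$\tau_I(\Delta)+|\Z(f)|+|\Z(h^0)|\lesssim\lambda .$$
We work on this event. By (\ref{kf}), $|\ip rf_n|\lesssim\lambda$. So (\ref{score}) gives
\begin{equation}\label{Dw}
|\ip Dw|=|\ip Df|\lesssim\lambda .
\end{equation}

We now bound $-\ip Dw$ from below. By (\ref{normal}),
$$-\ip D{w-h_t}\ge s_t(1-J(\hat g))-\lambda .$$
By (\ref{score}) applied to $h^0$,
$$-\ip D{h_t}\ge\ip r{h^0}_n-C\lambda=M_t\ip r{\hat g}_n-M_t\ip rD_n-C\lambda .$$
Here $4s_t\le M_t\mu^2\le16s_t$ and $M_t\mu\le4$. By (\ref{kg}), $M_t\ip r{\hat g}_n\ge s_tJ^q(\hat g)$. By (\ref{score}), (\ref{ZD}) and Lemma \ref{global},
$$M_t\ip rD_n\le M_t\bigl(\mu^2/64+\|\Delta\|\|D\|\bigr)\le s_t/4+C\lambda.$$
Since $1-y+y^q\ge3/4$ for $y\ge0$ and $1\le q\le2$, adding these bounds gives
$$-\ip Dw\ge s_t\bigl(1-J(\hat g)+J^q(\hat g)-\tfrac14\bigr)-C\lambda\ge s_t/2-C\lambda .$$
With (\ref{Dw}) we obtain $s_t\lesssim\lambda\lesssim t^{1+\theta}$. \qed

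\subsection{Proof of Theorem \ref{t3}}

Now $J(\hat g)$ may be large, and the preceding argument breaks down. We profile out $g$ and average the profiled criterion over the noise. We then bound the slope and the curvature of this average. The use of Gaussian concentration for the Lipschitz map from data to fit is as in \cite{BT,KPR}.

Put $\eta:=1/c_2$ and $\nu:=\nu_\delta$. We use $\T_F$, and $\T_G$ with $\mu$ replaced by $1$. Lemma \ref{emp} applies to them if $\delta_0\le\eta$. The event $\T_G$ depends only on $Z=(Z_1,\dots,Z_n)$, and on it
\begin{equation}\label{equiv}
\|g\|\le2\|g\|_n+J(g),\quad g\in\G .
\end{equation}
We assume throughout that $\T_G$ holds, and identify functions with their vectors of sample values.

For $v\in\R^n$ let $J_n(v)$ be the infimum of $J(g)$ over all $g\in\G$ with sample values $v$. Put
$$\Phi(y):=\min_v\{\|y-v\|_n^2+\mu^2J_n^q(v)\},$$
and let $p(y)$ be the minimizer. By Moreau's theorem \cite{Mor}, $p$ and $y\mapsto y-p(y)$ are monotone and 1-Lipschitz, and $\Phi$ is convex with gradient $2(y-p(y))$ for $\ip\cdot\cdot_n$. The estimator $\hat f$ minimizes $\Phi(Y-f)+\lambda^2I^2(f)$, and $\hat g=p(Y-\hat f)$ on the sample. Define
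$$\Psi(y):=\EE_\epsilon\Phi(\epsilon+y),\qquad\bar p(y):=\EE_\epsilon p(\epsilon+y),\qquad u:=g^0-\bar p(g^0)=\tfrac12\nabla\Psi(g^0).$$
These depend on $Z$ only. The function $\Psi$ is convex and even, with a 2-Lipschitz gradient.

\begin{lemma}\label{bias}
We have $\EE_\epsilon\|p(\epsilon+g^0)-g^0\|_n^2\lesssim\delta^2$. Moreover, $\|u\|_n\lesssim\nu$ and $|\ip ug_n|\lesssim\nu^2J(g)$ for $g\in\G$.
\end{lemma}

\begin{proof}
By (\ref{equiv}), $\{g:\|g\|_n+J(g)\le1\}\subset2\G_1$. Consider its subset with $\|g\|_n\le2^{-j}$. By Dudley's inequality and Gaussian concentration, with probability at least $1-e^{-t-j}$ the supremum of $|\ip\epsilon g_n|$ over this subset is
$$\lesssim n^{-1/2}\bigl(A_J2^{-j(1-\beta)}+2^{-j}\sqrt{t+j}\bigr).$$
A union bound over $j\ge0$ and homogeneity give
$$|\ip\epsilon g_n|\le S\,A_Jn^{-1/2}\|g\|_n^{1-\beta}(\|g\|_n+J_n(g))^\beta,\quad g\in\G,$$
where each moment of the random variable $S$ is bounded by a constant.

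Let $g^*\in\{0,g^0\}$ and $e:=p(\epsilon+g^*)-g^*$. Put $y:=\|e\|_n/\delta$ and $z:=J_n(e)/M$. Compare the criterion at $p(\epsilon+g^*)$ and at $g^*$, and use $\mu^2M^q=\delta^2=A_Jn^{-1/2}\delta^{1-\beta}M^\beta$ and $M\ge1$. This gives
$$1+y^2+z\lesssim1+Sy^{1-\beta}(y+z)^\beta\lesssim(1+S)(1+y^2+z)^{(1+\beta)/2}.$$
As $\beta<1$, it follows that $\EE_\epsilon(y^2+z)\lesssim1$. This proves the first claim, and shows that $\EE_\epsilon J_n(p(\epsilon+g^*))\lesssim M$. The last claim follows by taking expectations in the analogue of (\ref{kg}) for $p(\epsilon+g^0)$, because $\mu^2M^{q-1}=\nu^2$.

Using $p(\epsilon)+g^0$ as a candidate in $\Phi(\epsilon+g^0)$, we get
$$\Psi(g^0)-\Psi(0)\le qL\mu^2\,\EE_\epsilon\bigl(J_n(p(\epsilon))+L\bigr)^{q-1}\lesssim\nu^2 .$$
Since $\Psi$ is even and convex, $\Psi(0)\le\Psi(g^0-u)\le\Psi(g^0)-\|u\|_n^2$. Hence $\|u\|_n\lesssim\nu$.
\end{proof}

\begin{lemma}\label{slope}
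We have $\sup_{f\in\B_I}|\ip uf_n|\lesssim\lambda$ outside an event of probability $Ce^{-x}+Ce^{-1/\lambda}$.
\end{lemma}

\begin{proof}
If $\nu\le\lambda$, which is the case when $\theta=0$, this holds on $\T_F$ by Cauchy--Schwarz. So let $\nu>\lambda$. By Condition \ref{c6}, $f_{\rm P}$ is the conditional expectation, $\|f_{\rm P}\|_\infty\le B\|f\|$, and $\|f\|_\infty\le B\lambda^{-\alpha}$ on $\B_I$.

Given $Z$, the process $\ip u{f_{\rm A}}_n$ is centered. By Hoeffding's inequality its increments are sub-Gaussian with scale $\lesssim\nu\|f-f'\|_\infty/\sqrt n$. Apply Dudley's inequality with (\ref{entB}), and use $n^{-1/2}\le\lambda^{1+\alpha}$ and $\nu^2\le\lambda$. With probability at least $1-Ce^{-1/\lambda}$,
$$\sup_{\B_I}|\ip u{f_{\rm A}}_n|\lesssim\nu\bigl(\lambda^{1-\alpha(1-\alpha)}+\lambda^{-\alpha}(n\lambda)^{-1/2}\bigr)\lesssim\nu\sqrt\lambda\le\lambda .$$

For $f_{\rm P}$, take a $\lambda/\nu$-net of $\B_I$ in the supremum norm, of log-cardinality $\lesssim n\nu^2$. Passing to the net changes $\ip u{f_{\rm P}}_n$ by at most $C\lambda$. For $f$ in the net, Condition \ref{c5} and $\nu^{1+\theta}\le\lambda$ provide $h\in\G$ with $\|f_{\rm P}-h\|+\nu J(h)\lesssim\nu^\theta$. By Condition \ref{c2}, $\|f_{\rm P}-h\|_\infty\lesssim\nu^{\theta-1}$. Bernstein's inequality and a union bound show that, with probability at least $1-e^{-n\nu^2}$,
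$$\|f_{\rm P}-h\|_n^2\lesssim\nu^{2\theta}+\nu^{2\theta-2}\nu^2$$
throughout the net. Lemma \ref{bias} now gives
$$|\ip u{f_{\rm P}}_n|\lesssim\nu\|f_{\rm P}-h\|_n+\nu^2J(h)\lesssim\nu^{1+\theta}\le\lambda.\qedhere$$
\end{proof}

Define the remainder
$$\Lambda(v):=\Psi(g^0-v)-\Psi(g^0)+2\ip uv_n .$$
It is convex and nonnegative, with $\frac12\nabla\Lambda(v)=v+\bar p(g^0-v)-\bar p(g^0)$. Since $\nabla\Lambda$ is 2-Lipschitz, $\|\frac12\nabla\Lambda\|_n^2\le\Lambda$. So $\sqrt\Lambda$ is 1-Lipschitz. Put $a:=\sqrt{(1-\gamma^2)/32}$.

\begin{lemma}\label{curv}
Let $\eta$ be small enough. For every $R\ge1$ there is $\delta_0>0$ such that, for $\delta\le\delta_0$ and with high probability,
$$\sqrt{\Lambda(R\lambda f)}\ge aR\lambda/8\quad\text{for all }f\in\B_I\text{ with }\|f\|\ge1/2.$$
\end{lemma}

\begin{proof}
Take an $a/8$-net of $\B_I$ in the supremum norm, of log-cardinality $\lesssim\eta^2n\lambda^2$. It suffices to prove the bound $aR\lambda/4$ for net points with $\|f\|\ge1/4$. For these, ${\rm var}(f(X_1)|Z_1)$ lies in $[0,B]$ and has mean $\|f_{\rm A}\|^2\ge2a^2$. By Hoeffding's inequality, with high probability its sample average is at least $a^2$ for all of them.

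Fix such a $Z$ and such a net point $f$. Expectations below are over $X$ given $Z$. The vector $v:=R\lambda f$ has independent coordinates, with $|v_i|\le RB$ and ${\rm var}(v_i)\le BR^2\lambda^2$. Put $v^\circ:=v-\EE v$ and $s^2:=\EE\|v^\circ\|_n^2\ge a^2R^2\lambda^2$. Then
\begin{equation}\label{cov}
s\sqrt{\EE\Lambda(v)}\ \ge\ \EE\ip{\tfrac12\nabla\Lambda(v)}{v^\circ}_n=s^2+\frac1n\sum_{i=1}^n\EE\bigl[v_i^\circ\,\bar p_i(g^0-v)\bigr].
\end{equation}

Let $S_i(y):=\partial_i\bar p_i(y)=\EE_\epsilon\,\partial_ip_i(\epsilon+y)$. Since $0\le\partial_ip_i\le1$ almost everywhere, a Gaussian change of measure and Cauchy--Schwarz give
$$S_i(y+te_i)\le e^{t^2/(2\sigma^2)}\sqrt{S_i(y)},$$
where $e_i$ is the $i$-th unit vector. Hold the coordinates other than $v_i$ fixed, and let $\EE_i$ integrate over $v_i$. As a function of $v_i\in[-RB,RB]$, $\bar p_i(g^0-v)$ then has Lipschitz constant at most $e^{2R^2B^2/\sigma^2}\EE_i\sqrt{S_i(g^0-v)}$. The absolute value of its covariance with $v_i$ is at most this constant times ${\rm var}(v_i)$. By Stein's identity \cite{Stein} and Lemma \ref{bias},
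$$\frac1n\sum_iS_i(g^0-v)=\sigma^{-2}\,\EE_\epsilon\ip\epsilon{p(\epsilon+g^0-v)-g^0}_n\lesssim\delta+\|v\|_n .$$
As $\EE\|v\|_n\lesssim R\lambda\le R\delta$, Jensen's inequality bounds the last term of (\ref{cov}) in absolute value by
$$Ce^{2R^2B^2/\sigma^2}\sqrt{R\delta}\,R^2\lambda^2.$$
This is at most $s^2/2$ if $\delta_0$ is small. Hence $\sqrt{\EE\Lambda(v)}\ge aR\lambda/2$.

The function $\sqrt\Lambda$ is 1-Lipschitz and has convex sublevel sets. By Talagrand's inequality \cite[Theorem 7.12]{BLM}, it differs from its median by more than $t$ with probability at most $4\exp[-nt^2/(16R^2B^2)]$. So the median is at least $aR\lambda/2-CR/\sqrt n$. Since $\sqrt n\lambda\ge1/\eta$, for small $\eta$ we obtain
$$\PP\bigl(\sqrt{\Lambda(v)}<aR\lambda/4\ \big|\ Z\bigr)\le4e^{-cn\lambda^2},$$
with $c>0$ independent of $R$ and $\eta$. For small $\eta$, a union bound over the net finishes the proof.
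\end{proof}

{\bf End of the proof.} Given the design, put
$$W(f):=\Phi(\epsilon+g^0-R\lambda f)-\Phi(\epsilon+g^0)-\Psi(g^0-R\lambda f)+\Psi(g^0).$$
As a function of $\epsilon$, $W(f)-W(f')$ is centered and $2R\lambda\|f-f'\|_n$-Lipschitz for $\|\cdot\|_n$. By Gaussian concentration, Dudley's inequality and (\ref{entB}), $\sup_{\B_I}|W|\lesssim R\lambda^2$ with high probability.

Let $\tau_I(f)=1$. The profiled criterion at $f^0+R\lambda f$ exceeds its value at $f^0$ by
$$\Lambda(R\lambda f)-2R\lambda\ip uf_n+W(f)+\lambda^2\bigl(I^2(f^0+R\lambda f)-I^2(f^0)\bigr).$$
Either $\|f\|\ge1/2$ and Lemma \ref{curv} applies, or $\lambda I(f)\ge1/2$ and $I^2(f^0+R\lambda f)\ge R^2/8-L^2$. With Lemma \ref{slope}, the excess is in both cases at least
$$\lambda^2\bigl(a^2R^2/64-CR-2L^2\bigr),$$
where $C$ depends neither on $R$ nor on $\delta_0$. Choose $R$ to make this positive, and then $\delta_0$ from Lemma \ref{curv}. By convexity, $\tau_I(\Delta)\le R\lambda$.

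Finally, $\|D\|_n\le\|p(\epsilon+g^0)-g^0\|_n+\|\Delta\|_n\lesssim\delta$ with high probability, by Lemma \ref{bias} and Gaussian concentration. \qed

\subsection{Proof of Theorem \ref{t4}}\label{s8}

In (a) and (b), $g^0$ points in a direction $\psi$ that is correlated with $X$. The space $\G$ also contains many directions in which it is cheaper to fit noise than to fit $\psi$. A related implicit regularization by noise features is known for interpolating estimators \cite{BLLT}.

We use the following entropy bound. For $p\ge2$ with $p>2\beta$, the set
\begin{equation}\label{ball}
\Bigl\{k\in\R^m:\ \Bigl(m^{-1}\sum_t|k_t|^p\Bigr)^{1/p}\le m^{-1/(2\beta)}\Bigr\}
\end{equation}
is bounded by 1 in the maximum norm, and its entropy in that norm is $\lesssim u^{-2\beta}$, uniformly in $m$. To see this, put $y:=um^{1/(2\beta)}$ and round $k/u$ towards zero. The resulting integer vectors have $\ell_1$-norm at most $my^{-p}$. The logarithm of their number is $\lesssim m\log(4/y)$ for $y\le2$, and $\lesssim my^{-p}\log y$ for $y>2$. Both bounds are $\lesssim my^{-2\beta}=u^{-2\beta}$.

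{\bf The models for (a) and (b).} Let $X$ and $\psi$ be symmetric signs with $\EE X\psi=\pi:=\nu^\theta/2$. Let $T$ be independent of them and uniform on $\{1,\dots,d\}$, and let $Z:=(\psi,T)$. Take $\F:=\{aX:a\in\R\}$, $I:=0$, $f^0:=0$, and
$$\G:=\{c\psi+k(T)\},\qquad J(c\psi+k):=|c|/\nu+N(k),\qquad g^0:=\nu\psi .$$
In (a), let $d:=n^3$, $\nu^2:=n^{-1/(2\beta)}/4$, $p:=2+2\beta$, and
$$N(k):=n^{1/(2\beta)}\max\Bigl\{\Bigl(n^{-1}\sum_tk_t^2\Bigr)^{1/2},\ c_p\Bigl(n^{-1}\sum_t|k_t|^p\Bigr)^{1/p}\Bigr\},$$
with a small constant $c_p>0$. In (b), let
$$d:=\lceil n\delta^2\rceil,\qquad\nu^2:=\delta d^{-1/(2\beta)}/8,\qquad N(k):=d^{1/(2\beta)}\|k\|.$$
In that case $\nu\asymp\nu_\delta$ and $\nu^2\le\delta^2/8$.

Conditions \ref{c1} and \ref{c2} follow from (\ref{ball}), with $m=n$ in (a) and $m=d$ in (b). The density ratio is $1+\pi X\psi$, so Conditions \ref{c4} and \ref{c6} hold. Condition \ref{c5} holds because $X_{\rm P}=\pi\psi$ and $K(t,\pi\psi)\le\pi\min\{1,t/\nu\}\le t^\theta$. In both cases $\zeta:=\sqrt{(\log n)/n}=o(\pi\nu)$.

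{\bf A good event.} Below, $X$, $\psi$ and $\epsilon$ also denote sample vectors. Put $\Pi_0:=0$. In (b), order the cells $\{i:T_i=t\}$ by decreasing size, and let $\Pi_j$ project $\R^n$ on the span of the indicators of the first $j$ cells. In (a), we use only $j=0$. The Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver}, applied given $T$, together with polarization and a union bound, shows that with probability tending to one
\begin{equation}\label{HW}
\frac{v^T({\rm Id}-\Pi_j)v'}{n-j}=\EE v_1v_1'+O(\zeta)\quad\text{for all $j$ and all }v,v'\in\{X,\psi,\epsilon\}.
\end{equation}
The following also hold with probability tending to one.
\begin{itemize}
\item In (a), the $T_i$ are distinct, and $c_p(n^{-1}\sum_i|e_i|^p)^{1/p}\le\|e\|_n$ for all $e$ in the span of $X,\psi,\epsilon$. The latter follows from the law of large numbers if $c_p$ is small.
\item In (b), all cell sizes $n_t$ lie in $[n/(2d),2n/d]$, by Chernoff's bound, and $\|\Pi_d\epsilon\|_n\ge3\delta/4$, since $n\|\Pi_d\epsilon\|_n^2$ is then $\chi^2_d$ given $T$.
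\end{itemize}
This event does not involve $\lambda,\mu,q$, and the rest of the argument is deterministic.

{\bf The residual.} Write $\hat f=\hat aX$, $\hat g=\hat c\psi+\hat k$, $b:=\nu-\hat c$ and $e:=\epsilon-\hat aX+b\psi$. Then $r=e-\hat k(T)$, and $e\ne0$ by (\ref{HW}). We claim that $r=\ell We$, where $\ell>0$ and $W$ is a convex combination of the matrices ${\rm Id}-\Pi_j$.

In (a), project $\hat k(T)$ on $e$ and set $\hat k$ to zero off the sample. This does not increase $N(\hat k)$, and it strictly lowers the loss unless $\hat k(T)$ is already a multiple of $e$. So $r=\ell e$. Optimality under rescaling of $\hat k$ gives $\ip r{\hat k}_n\ge0$, so $\ell\ge0$. If $\ell=0$, then (\ref{kg}) gives $\hat g=0$ and hence $e=0$, which is false.

In (b), either $\hat k=0$, or stationarity shows that $\hat k_t$ is the mean of $e$ over cell $t$ multiplied by $n_t/(n_t+s)$, for some $s>0$. These factors lie in $[0,1]$ and increase with $n_t$. Summation by parts gives the claim with $\ell=1$.

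By (\ref{HW}), $[v,v']:=v^TWv'/{\rm tr}\,W=\EE v_1v_1'+O(\zeta)$ for $v,v'\in\{X,\psi,\epsilon\}$. By (\ref{kf}), $[e,X]=0$. Therefore
\begin{equation}\label{ab}
\hat a=\pi b+O(\zeta(1+|b|)),\qquad[e,\psi]=(1-\pi^2)b+O(\zeta(1+|b|)).
\end{equation}
If $b\ge\nu/2$, then $\|\hat f-f^0\|=|\hat a|\ge\pi\nu/4=\nu^{1+\theta}/8$, as required.

Suppose instead that $b<\nu/2$. Then $\hat c>0$, and stationarity in $c$ gives
$$\nu\ip r\psi_n=\tfrac q2\mu^2J^{q-1}(\hat g)>0.$$
Now (\ref{ab}) implies $|b|\le\nu/2$, $|\hat a|\le\nu/2$ and $0<[e,\psi]\le\nu$. Since ${\rm tr}\,W\le n$, (\ref{kg}) yields
\begin{equation}\label{dual}
\ip{We}{k(T)}_n\le\nu^2N(k)\quad\text{for all }k .
\end{equation}

In (a), take $k(T)=e$, with $k=0$ off the sample. Then (\ref{dual}) gives $\|e\|_n\le1/4$. This contradicts $\|e\|_n=1+o(1)$, and proves (a).

In (b), take $k(T)=\Pi_dr$. Since $\|k\|\le\sqrt2\|k\|_n$, (\ref{dual}) gives $\|\Pi_dr\|_n\le\delta/4$. As $r=\epsilon-\hat aX-D$,
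$$\|D\|_n\ge\|\Pi_d\epsilon\|_n-\|\Pi_dr\|_n-|\hat a|\ge\delta/4 .$$
Also $\|D\|_n\le|b|+\sqrt2\|\hat k\|\le\sqrt3\|D\|$. This proves (b).

{\bf Part (c).} Let $N$ now be Poisson with mean $m$, and let $\bar\epsilon$ be the average of $N$ errors (zero if $N=0$). Write $[y]_b$ for $y$ clipped to $[-b,b]$. The one-term Edgeworth expansion \cite[Section XVI.4]{Fel} shows that $\sqrt j\,\EE({\rm sign}\,\bar\epsilon\,|N=j)$ has a nonzero limit. So $\EE(N\,{\rm sign}\,\bar\epsilon)\ne0$ for large $m$. For such $m$ we can choose $b_0>0$ so small that
$$\EE N[\bar\epsilon]_{b_0}\ne0,\qquad\ell:=\EE N(|\bar\epsilon|-b_0)_+/m\ \ge\ c'm^{-1/2},$$
where $c'>0$ depends only on the noise law. Put $d:=\lfloor n/(2m)\rfloor$. Since $\beta<1$, we can fix $m$ so large that $\ell/\mu^2\ge d^{1/(2\beta)}$.

Take $X,\psi,T,\F,I$ as before with $\pi=1/2$, and let $f^0=g^0=0$. Let $\G$ consist of the functions $c\psi+1\{\psi=1\}k(T)$, with
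$$J:=n^{1/\beta}|c|+\ell\mu^{-2}\|k\|_\infty.$$
By (\ref{ball}), the sequence is admissible with constants that do not depend on $c_3$. For large $n$ we have $\hat c=0$, because $\|r\|_n\le\|\epsilon\|_n$ is bounded while $\mu^2n^{1/\beta}\to\infty$.

Given $a$ and the constraint $\|k\|_\infty\le b$, the best $k_t$ is the clipped mean of $\epsilon-aX$ over the cell $\{\psi=1,T=t\}$. So $(\hat a,\|\hat k\|_\infty)$ minimizes a convex function of $(a,b)\in\R\times[0,\infty)$. By the Poisson limit of the cell sizes and the Efron--Stein inequality, this function converges in probability to
$$\Theta(a,b):=\EE\epsilon_1^2+a^2+\ell b-\frac1{2m}\EE N\bigl\{(\bar\epsilon-a\bar X)^2-(|\bar\epsilon-a\bar X|-b)_+^2\bigr\}.$$
Here $\bar X$ is the average of $N$ independent signs with mean $1/2$. The convergence is uniform on compact sets, on which the functions are uniformly Lipschitz. By construction,
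$$\partial_b\Theta(0,b_0)=0,\qquad\partial_a\Theta(0,b_0)=\EE N[\bar\epsilon]_{b_0}/(2m)\ne0 .$$
By convexity, $\inf\Theta<\inf_b\Theta(0,b)$. Since $\|\hat k\|_\infty\le\|\epsilon\|_n^2/\ell$ is bounded, $|\hat a|$ exceeds a positive constant with probability tending to one. \qed

\end{document}
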